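# Local slices and trivial extensions of tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend to arbitrary finite dimensional algebras the theorem of Assem, Brüstle and Schiffler on local slices of cluster-tilted algebras. An algebra has a sincere local slice if and only if it is the trivial extension of a tilted algebra by a bimodule orthogonal to a complete slice. For a 2-Calabi-Yau tilted algebra, sincerity is automatic and the extension is the relation-extension.

*Keywords:* local slice, tilted algebra, trivial extension, 2-Calabi-Yau tilted algebra. *MSC:* 16G70, 16G20, 16S70.

## 0. Introduction

Cluster-tilted algebras [BMR] are the endomorphism algebras of tilting objects in the cluster categories of [BMRRT]. Assem, Brüstle and Schiffler showed in [ABS1] that they are exactly the relation-extensions $C\ltimes \operatorname{Ext}^2_C(DC,C)$ of tilted algebras $C$. In [ABS2], they introduced local slices and proved that the tilted algebras with a given relation-extension $B$ are the quotients $B/\operatorname{Ann}_B\Sigma$, where $\Sigma$ is a local slice in $\operatorname{mod}B$. They also asked which algebras have local slices.

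The passage between the different tilted quotients of a cluster-tilted algebra was described in [ABS3, BOW]. Outside the cluster-tilted case, local slices were found in [ABDLS] for all algebras lying between a tilted algebra and its relation-extension. The work closest to ours is that of Liu [L] and Treffinger [T], on presections $\Sigma$ which are *assumed* to satisfy $\operatorname{Hom}_B(\Sigma,\tau\Sigma)=0$. These are called $\tau$-slices, and complete $\tau$-slices if they are sincere. Liu proved that $B/\operatorname{Ann}_B\Sigma$ is then tilted. Treffinger proved that complete $\tau$-slices are local slices, that the converse holds over cluster-tilted algebras, and that suitable split extensions preserve them. These results do not say when a local slice is a $\tau$-slice, nor whether $B$ splits over its tilted quotient. We settle both points.

Let $C$ be tilted, and let $M$ be the direct sum of the modules on a complete slice. We call a $C$-$C$-bimodule $E$ *orthogonal* to the slice if $\operatorname{Hom}_C(E,M)=0$ and $M\otimes_CE=0$. Our main result removes the hypothesis that $B$ is cluster-tilted from the theorem of [ABS2].

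**Theorem A.** *Let $B$ be any algebra. The following are equivalent for an algebra $C$:*

(a) *$C\cong B/\operatorname{Ann}_B\Sigma$ for some sincere local slice $\Sigma$ in $\operatorname{mod}B$.*

(b) *$C$ is tilted and $B\cong C\ltimes E$ for some bimodule $E$ orthogonal to a complete slice in $\operatorname{mod}C$.*

That (b) implies (a) is essentially contained in [T]. The new part is the converse, whose first step shows that the vanishing condition of [L, T] can be checked by counting.

**Theorem B.** *A finite presection $\Sigma$ has at least as many points as its modules have distinct composition factors. Equality holds if and only if $\operatorname{Hom}_B(\Sigma,\tau\Sigma)=0$. In particular, an algebra is tilted if and only if it has a faithful local slice.*

Theorem A answers the question of [ABS2] for sincere local slices. We do not classify the non-sincere ones. We show instead that their quotients need not be tilted, and that an arbitrary algebra can occur outside their support. For 2-Calabi-Yau tilted algebras, however, no sincerity assumption is needed, and the theorem of [ABS2] holds in its original form.

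**Theorem C.** *Let $B$ be 2-Calabi-Yau tilted. An algebra $C$ is tilted and satisfies $B\cong C\ltimes\operatorname{Ext}^2_C(DC,C)$ if and only if $C\cong B/\operatorname{Ann}_B\Sigma$ for some local slice $\Sigma$. In particular, $B$ is cluster-tilted if and only if it has a local slice.*

Our proofs do not use the theorem of [ABS2], which is recovered as a special case.

Section 1 fixes the notation and lists the results we quote. Theorem B is proved in Section 2, Theorem A in Section 3, and Theorem C in Section 4.

## 1. Preliminaries

### 1.1. Notation

We fix an algebraically closed field $k$ and write $D=\operatorname{Hom}_k(-,k)$. Algebras are basic, connected and finite dimensional. Modules and bimodules are finite dimensional, and modules are right modules unless stated otherwise. We write $\operatorname{add}M$, $\operatorname{Sub}M$ and $\operatorname{Fac}M$ for the summands, submodules and quotients of finite direct sums of copies of $M$. The number of isomorphism classes of indecomposable summands of $M$ is $|M|$, so that $|B|=\operatorname{rk}K_0(B)$.

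The Auslander-Reiten quiver of $B$ is $\Gamma(\operatorname{mod}B)$, with translation $\tau=\tau_B$. We set $\tau X=0$ for $X$ projective and $\tau^{-1}X=0$ for $X$ injective. A morphism is *radical* if it lies in the radical of the category. If $C$ is a quotient of $B$, we regard $\operatorname{mod}C$ as a full subcategory of $\operatorname{mod}B$.

### 1.2. Presections and local slices

**Definition 1** ([ABS2]). A non-empty connected full subquiver $\Sigma$ of $\Gamma(\operatorname{mod}B)$ is a *presection* if, for every arrow $X\to Y$:

- (P1) $X\in\Sigma$ implies $Y\in\Sigma$ or $\tau Y\in\Sigma$;
- (P2) $Y\in\Sigma$ implies $X\in\Sigma$ or $\tau^{-1}X\in\Sigma$.

A presection is a *local slice* if it has $|B|$ points and contains every sectional path whose endpoints it contains.

The two alternatives in (P1) and (P2) are usually required to exclude each other. We never use this, and the presections we construct do satisfy it, so our results hold with either convention.

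For a finite presection $\Sigma$, we always write $M=\bigoplus_{X\in\Sigma}X$ and $\operatorname{Ann}_B\Sigma=\operatorname{Ann}_BM$. We call $\Sigma$ sincere or faithful if $M$ is so. The number of isomorphism classes of composition factors of $M$ is denoted by $s(\Sigma)$. It equals $\operatorname{rk}K_0(B/\operatorname{Ann}_B\Sigma)$.

Condition (P2) says that the minimal right almost split morphisms ending in $\Sigma$ start in $\operatorname{add}(M\oplus\tau M)$, and (P1) is its dual. Since $D\Sigma$ is a presection over $B^{op}$, every statement about presections has a dual.

### 1.3. Quoted results

We use the following facts. Tilting modules have projective dimension at most one.

- **(F1)** Let $0\to L\to N'\to N\to0$ be exact. If every morphism $X\to N$ lifts to $N'$, then every morphism $L\to\tau X$ extends to $N'$ [ARS, IV.4.4].
- **(F2)** We have $\operatorname{Ext}^1(N,X)\cong D\underline{\operatorname{Hom}}(\tau^{-1}X,N)$. If $\operatorname{pd}X\le1$, then $\operatorname{Hom}(N,\tau X)\cong D\operatorname{Ext}^1(X,N)$ [ASS, IV.2].
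- **(F3)** A partial tilting $\Lambda$-module $N$ satisfies $|N|\le|\Lambda|$, with equality exactly when it is tilting. A tilting module is also tilting over its endomorphism algebra [ASS, VI.2–VI.4].
- **(F4)** If $\operatorname{Hom}_B(N,\tau N)=0$, then $|N|\le|B|$ [ASS, VIII.5.3]. If moreover $|N|=|B|$, then every $L$ with $\operatorname{Hom}_B(L,\tau N)=0$ lies in $\operatorname{Fac}N$ [AIR, 2.12].
- **(F5)** A tilted algebra has global dimension at most two and has a complete slice. A complete slice is a local slice, and its module $M$ is tilting, hence faithful [R, 4.2], [ASS, VIII].
- **(F6)** If a finite presection satisfies $\operatorname{Hom}_B(M,\tau M)=0$, then $B/\operatorname{Ann}_B\Sigma$ is tilted with complete slice $\Sigma$ [L, 2.7], [T, 3.8].
- **(F7)** A composite of irreducible morphisms along a sectional path is non-zero [ASS, IX.2].

## 2. Finite presections

In this section, $B$ is any algebra, $\Sigma$ is a finite presection in $\Gamma(\operatorname{mod}B)$, and we set $C=B/\operatorname{Ann}_B\Sigma$ and $\Lambda=\operatorname{End}_BM$.

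### 2.1. Morphisms near a presection

The first two lemmas adapt arguments known for sections and $\tau$-slices, see [ASS, VIII.5.4] and [L, T].

**Lemma 2.**

(a) *If $L$ has no direct summand in $\Sigma$ and $M'\in\operatorname{add}M$, then every morphism $L\to M'$ is a composite $L\to Z\xrightarrow{v}M'$ with $Z\in\operatorname{add}\tau M$ and $v$ radical.*

(b) *We have $\tau M\in\operatorname{Sub}M$ and $\tau^{-1}M\in\operatorname{Fac}M$.*

*Proof.* (a) It suffices to treat $M'=M$. The morphisms of the required form make up a left $\Lambda$-submodule $J$ of $\operatorname{Hom}_B(L,M)$. A morphism from $L$ to $X\in\Sigma$ is not a retraction. It therefore factors through the minimal right almost split morphism ending at $X$, which is radical and starts in $\operatorname{add}(M\oplus\tau M)$. Hence
$$\operatorname{Hom}_B(L,M)=J+\operatorname{rad}\Lambda\cdot\operatorname{Hom}_B(L,M),$$
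and Nakayama's lemma applies.

(b) Let $K$ be the intersection of the kernels of all morphisms $\tau M\to M$. It is an $\operatorname{End}_B(\tau M)$-submodule of $\tau M$. Suppose that $K\neq0$. Its socle over $\operatorname{End}_B(\tau M)$ then contains a non-zero element $x$ of $\tau X$, for some $X\in\Sigma$. This element is killed by all morphisms $\tau X\to M$ and by all radical morphisms $\tau X\to\tau M$. But the almost split sequence ending at $X$ gives a radical monomorphism from $\tau X$ to a module in $\operatorname{add}(M\oplus\tau M)$, a contradiction. Thus $K=0$ and $\tau M\in\operatorname{Sub}M$. The second statement is dual. ∎

**Lemma 3.** *For $X\in\Sigma$, the minimal almost split morphisms of $\operatorname{mod}B$ starting or ending at $X$ lie in $\operatorname{mod}C$. Moreover, $\tau_CX\cong\tau_BX$ and $\tau_C^{-1}X\cong\tau_B^{-1}X$.*

*Proof.* By Lemma 2(b), $\tau_BM$ and $\tau_B^{-1}M$ are $C$-modules, which gives the first statement. These morphisms remain minimal almost split in the full subcategory $\operatorname{mod}C$. In either category, $\tau X$ is the kernel of the one ending at $X$, and $\tau^{-1}X$ is the cokernel of the one starting at $X$. ∎

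### 2.2. Approximations

For complete slices, the next lemma is known, compare [APT, 2.2]. The use of (F1) is suggested by the Wakamatsu-type lemma [AIR, 2.6]. What matters here is that no rigidity is needed.

**Lemma 4.** *The kernel of a surjective right $\operatorname{add}M$-approximation lies in $\operatorname{add}M$. So does the cokernel of an injective left $\operatorname{add}M$-approximation.*

*Proof.* Let $0\to L\to M_0\to N\to0$ be exact, with $M_0\to N$ a right $\operatorname{add}M$-approximation. Write $L=L'\oplus L''$, where $L''\in\operatorname{add}M$ and $L'$ has no summand in $\Sigma$. Let $\iota:L'\to M_0$ be the inclusion.

By Lemma 2(a), we have $\iota=vu$, with $u:L'\to Z$, $Z\in\operatorname{add}\tau M$ and $v$ radical. Extend $u$ by zero on $L''$. By (F1), there is $w:M_0\to Z$ with $u=w\iota$. Therefore $\iota=(vw)\iota$. Since $vw$ is a radical endomorphism of $M_0$, it is nilpotent. Hence $\iota=0$ and $L'=0$. The second statement is dual. ∎

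### 2.3. Counting the points

**Theorem 5.** *We have $|M|\ge s(\Sigma)$, and the following are equivalent:*

(a) *$|M|=s(\Sigma)$.*

(b) *$M$ is a tilting $C$-module.*

(c) *$\operatorname{Hom}_B(M,\tau M)=0$.*

(d) *$DM$ is a tilting $C^{op}$-module.*

(e) *$\operatorname{Hom}_B(\tau^{-1}M,M)=0$.*

(f) *$C$ is tilted and $\Sigma$ is a complete slice in $\operatorname{mod}C$.*

*Proof.* Since $M$ is faithful over $C$, a left $\operatorname{add}M$-approximation of the $B$-module $C$ is injective. Lemma 4 completes it to an exact sequence
$$0\to C\to M^0\to M^1\to0,\qquad M^0,M^1\in\operatorname{add}M.\tag{1}$$
This sequence stays exact under $\operatorname{Hom}_B(-,M)$, which gives a projective resolution of the left $\Lambda$-module $M=\operatorname{Hom}_B(C,M)$:
$$0\to\operatorname{Hom}_B(M^1,M)\to\operatorname{Hom}_B(M^0,M)\to M\to0.$$
We now apply $\operatorname{Hom}_\Lambda(-,M)$. The evaluation maps $M^i\to\operatorname{Hom}_\Lambda(\operatorname{Hom}_B(M^i,M),M)$ are bijective, so we obtain an exact sequence
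$$0\to\operatorname{End}_\Lambda M\to M^0\to M^1\to\operatorname{Ext}^1_\Lambda(M,M)\to0$$
whose middle map is that of (1). Hence $\operatorname{Ext}^1_\Lambda(M,M)=0$, and right multiplication identifies $C$ with $(\operatorname{End}_\Lambda M)^{op}$.

Thus ${}_\Lambda M$ is a partial tilting module with exactly $|C|=s(\Sigma)$ non-isomorphic indecomposable summands. Since $|\Lambda|=|M_B|$, (F3) gives the inequality and shows that (a) implies (b).

By (F2) and Lemma 3, (b) implies (c). By (F6), (c) implies (f). By (F5), (f) implies (a). Since (a) is self-dual, it is also equivalent to (d) and to (e). ∎

**Corollary 6.** *A local slice is a $\tau$-slice if and only if it is sincere. An algebra is tilted if and only if it has a faithful local slice.*

*Proof.* A local slice has $|M|=|B|$, so it satisfies Theorem 5(a) exactly when it is sincere. If it is faithful, then it is sincere and $B=C$ is tilted. Conversely, a tilted algebra has a faithful local slice by (F5). ∎

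This proves Theorem B.

## 3. Local slices and trivial extensions

### 3.1. Orthogonal bimodules

**Definition 7.** Let $C$ be tilted with complete slice $\Sigma$. A $C$-$C$-bimodule $E$ is *orthogonal to $\Sigma$* if $\operatorname{Hom}_C(E,M)=0$ and $M\otimes_CE=0$.

The first condition involves only the right module $E_C$, and the second only the left module ${}_CE$. The basic example is known, compare [ABDLS, 3.2].

**Lemma 8.** *If $C$ is tilted, then $E=\operatorname{Ext}^2_C(DC,C)$ is orthogonal to every complete slice.*

*Proof.* By Theorem 5, we have $\operatorname{id}M\le1$ and $\operatorname{Hom}_C(\tau^{-1}M,M)=0$. The sequence (1) shows that $E_C$ is a quotient of $\operatorname{Ext}^1_C(DC,M^1)\cong\tau^{-1}M^1$. Hence $\operatorname{Hom}_C(E,M)=0$. Since $\operatorname{gl.dim}C\le2$, the functor $\operatorname{Ext}^2_C(DC,-)$ is right exact. Therefore $M\otimes_CE\cong\operatorname{Ext}^2_C(DC,M)=0$. ∎

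### 3.2. From bimodules to local slices

The following is essentially a case of Treffinger's theorem on split extensions [T]. We include a direct proof.

**Proposition 9.** *Let $C$ be tilted, let $E$ be orthogonal to a complete slice $\Sigma$, and let $B=C\ltimes E$. Then $\Sigma$ is a sincere local slice in $\operatorname{mod}B$, and $\operatorname{Ann}_B\Sigma=E$.*

*Proof.* Let $N$ be a $B$-module, viewed also as a module over the subalgebra $C$. We make two observations.

(i) If $Z\in\operatorname{Sub}M$, then every $C$-linear map $h:N\to Z$ is $B$-linear. Indeed, for $x\in N$, the map $\varepsilon\mapsto h(x\varepsilon)$ belongs to $\operatorname{Hom}_C(E,Z)=0$.

(ii) If $Z\in\operatorname{Fac}M$, then every $C$-linear map $h:Z\to N$ is $B$-linear. Indeed, $h(Z)E$ is an image of $Z\otimes_CE=0$.

Let $X\in\Sigma$, and let $g:Y\to X$ be minimal right almost split in $\operatorname{mod}C$. Then $Y\in\operatorname{Sub}M$ by Lemma 2(b). Suppose that $f:N\to X$ is not a retraction in $\operatorname{mod}B$. By (ii), it has no $C$-linear section either. Hence $f=gh$ for a $C$-linear map $h$, which is $B$-linear by (i). So $g$ is minimal right almost split in $\operatorname{mod}B$.

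Exchanging the roles of (i) and (ii) gives the same conclusion for the minimal left almost split morphism starting at $X$. Thus the arrows incident to $\Sigma$, and the translates of its points, are the same over $B$ and over $C$. It follows that $\Sigma$ is a presection in $\Gamma(\operatorname{mod}B)$ with $\operatorname{Hom}_B(M,\tau_BM)=0$. It has $|C|=|B|$ points.

Let $X_0\to\cdots\to X_t$ be a sectional path with $X_0,X_t\in\Sigma$. By (F7), $\operatorname{Hom}_B(X_0,X_{t-1})\ne0$, so $X_{t-1}\notin\operatorname{add}\tau M$. Then (P2) gives $X_{t-1}\in\Sigma$, and by induction the whole path lies in $\Sigma$.

Finally, $M$ is faithful over $C$, so $\operatorname{Ann}_B\Sigma=E$. This ideal is nilpotent, so $\Sigma$ is sincere. ∎

### 3.3. The annihilator

**Lemma 10.** *Let $\Sigma$ be a sincere presection in $\Gamma(\operatorname{mod}B)$ with $|B|$ points. Set $E=\operatorname{Ann}_B\Sigma$ and $C=B/E$. Then:*

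(a) *$\operatorname{Hom}_B(E,M)=0$ and $M\otimes_BE=0$.*

(b) *$E^2=0$, so that $E$ is a $C$-$C$-bimodule.*

(c) *The right $C$-module $E$ has injective dimension at most one.*

*Proof.* All the conditions of Theorem 5 hold.

(a) Apply $\operatorname{Hom}_B(-,M)$ to $0\to E\to B\to C\to0$. Since $ME=0$, the map $\operatorname{Hom}_B(C,M)\to\operatorname{Hom}_B(B,M)$ is bijective. Using (F2), we get
$$\operatorname{Hom}_B(E,M)\cong\operatorname{Ext}^1_B(C,M)\cong D\underline{\operatorname{Hom}}_B(\tau^{-1}M,C).$$
The last term vanishes, because $C\in\operatorname{Sub}M$ and $\operatorname{Hom}_B(\tau^{-1}M,M)=0$. The same argument for $D\Sigma$ gives $D(M\otimes_BE)\cong\operatorname{Hom}_{B^{op}}(E,DM)=0$. (This second vanishing holds for every $\tau$-rigid module and its annihilator, see [CLZZ].)

(b) By (a) and Lemma 2(b), we have $\operatorname{Hom}_B(E,\tau M)=0$. By (F4), $E\in\operatorname{Fac}M$. Since $E$ annihilates $M$, it annihilates $E$.

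(c) Since $E\in\operatorname{Fac}M$, Lemma 4 gives an exact sequence $0\to M_1\to M_0\to E\to0$ with $M_0,M_1\in\operatorname{add}M$. By Theorem 5(d), $\operatorname{id}_CM\le1$. Hence $\operatorname{id}_CE\le1$. ∎

The obstruction to splitting $B\to C$ lies in the Hochschild cohomology group $H^2(C,E)=\operatorname{Ext}^2_{C^e}(C,E)$, where $C^e$ is the enveloping algebra.

**Lemma 11.** *Let $\operatorname{gl.dim}C\le2$, and let $E$ be a $C$-$C$-bimodule with $\operatorname{id}E_C\le1$. Then $H^2(C,E)=0$.*

*Proof.* Since $k$ is algebraically closed, $\operatorname{pd}_{C^e}C=\operatorname{gl.dim}C$ [H, 1.5]. Hence $H^2(C,-)$ is right exact. Multiplication is an epimorphism of bimodules from $C\otimes_kE\cong\operatorname{Hom}_k(DC,E)$ onto $E$. Now $H^i(C,\operatorname{Hom}_k(N,N'))\cong\operatorname{Ext}^i_C(N,N')$ for all $C$-modules $N,N'$ [CE, IX.4]. So $H^2(C,E)$ is a quotient of $\operatorname{Ext}^2_C(DC,E)=0$. ∎

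### 3.4. Main result

Theorem A follows from this more precise statement.

**Theorem 12.** *Let $B$ be an algebra and $\Sigma$ a finite full subquiver of $\Gamma(\operatorname{mod}B)$. Set $E=\operatorname{Ann}_B\Sigma$ and $C=B/E$. The following are equivalent:*

(a) *$\Sigma$ is a sincere local slice.*

(b) *$\Sigma$ is a sincere presection with $|B|$ points.*

(c) *$C$ is tilted with complete slice $\Sigma$, we have $E^2=0$, the bimodule $E$ is orthogonal to $\Sigma$, and the projection $B\to C$ has a section which is a morphism of algebras.*

*In this case, $B\cong C\ltimes E$. Conversely, every tilted algebra, complete slice and bimodule orthogonal to that slice arise in this way.*

*Proof.* By definition, (a) implies (b).

Assume (b). By Theorem 5, $C$ is tilted with complete slice $\Sigma$. By Lemma 10, we have $E^2=0$, the bimodule $E$ is orthogonal to $\Sigma$, and $\operatorname{id}E_C\le1$. By (F5) and Lemma 11, $H^2(C,E)=0$. This group classifies the extensions of $C$ by the square-zero ideal $E$, and its zero element corresponds to the split extension [CE, XIV.2]. So (c) holds.

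A section as in (c) identifies $B$ with $C\ltimes E$, compatibly with the projections onto $C$. Proposition 9 then gives (a), as well as the last statement. ∎

It follows that every tilted quotient given by Liu's theorem (F6) splits off a corner of $B$.

**Corollary 13.** *Let $\Sigma$ be a finite presection with $s(\Sigma)$ points, and let $C=B/\operatorname{Ann}_B\Sigma$. In a complete set of primitive orthogonal idempotents of $B$, let $e$ be the sum of those which do not annihilate $M$. Then $eBe\cong C\ltimes e(\operatorname{Ann}_B\Sigma)e$.*

*Proof.* The algebra $B'=eBe$ maps onto $C$ with nilpotent kernel $e(\operatorname{Ann}_B\Sigma)e$. Let $g:Y\to X$ be minimal right almost split in $\operatorname{mod}B$, with $X\in\Sigma$. By Lemma 3, it lies in $\operatorname{mod}C$, hence in $\operatorname{mod}B'$.

Let $f:N\to X$ be a non-retraction in $\operatorname{mod}B'$. Its adjoint $N\otimes_{B'}eB\to X$ is not a retraction, since multiplying by $e$ returns $f$. So the adjoint factors through $g$, and therefore so does $f$. Thus $g$ is minimal right almost split in $\operatorname{mod}B'$.

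Together with the dual argument, this shows that $\Sigma$ is a presection over $B'$. It is sincere and has $|B'|$ points, so Theorem 12 applies. ∎

### 3.5. Examples

**Example 14.** Let $C$ be the radical square zero algebra with quiver $3\to2\to1$. Its Auslander-Reiten quiver is
$$S_1\to P_2\to S_2\to P_3\to S_3,$$
and $\Sigma=\{P_2,S_2,P_3\}$ is its only complete slice. A bimodule $E$ is orthogonal to $\Sigma$ exactly when $E_C\in\operatorname{add}S_3$ and $D({}_CE)\in\operatorname{add}S_1$.

By Theorem 12, the algebras having a sincere local slice with quotient $C$ are therefore precisely the radical square zero algebras obtained by adding $m\ge0$ arrows from $1$ to $3$. The case $m=1$ is the relation-extension. For $m\ge2$, the algebra is representation-infinite.

The next example shows that sincerity cannot be omitted.

**Example 15.** Let $A$ be any algebra, and set $m=|A|$. Let $R$ be the radical square zero algebra whose quiver has points $0,1,\dots,m$, with two arrows $0\to i$ and one loop at $i$ for each $i\ge1$. Its separated quiver consists of an isolated point $0'$ and a connected non-Dynkin quiver $\Delta$ with $2m+1$ points.

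By the theory of radical square zero algebras [ARS, X.2], $\Gamma(\operatorname{mod}R)$ is obtained from $\Gamma(\operatorname{mod}k\Delta)$ by identifying the simple projective at $i'$ with the simple injective at $i$, for each $i\ge1$. For $j\ge1$, let $\Sigma_j\subset\Gamma(\operatorname{mod}R)$ correspond to the summands of $\tau^{-j}(k\Delta)$. These $R$-modules are not simple, so they receive no non-zero morphism from the simple injective $S_0$. Set
$$B=\begin{pmatrix}A&W\\0&R\end{pmatrix},\qquad W=A\otimes_kS_0.$$

A minimal projective presentation of an $R$-module $X$ is also one over $B$. Computing $\tau_BX$ from it, we find that its $R$-component is $\tau_RX$ and its $A$-component is $\operatorname{Hom}_R(W,\tau_RX)$. Thus $\tau_BX=\tau_RX$ for $X\in\Sigma_j$ with $j\ge2$. Since $\operatorname{mod}R$ is closed under extensions in $\operatorname{mod}B$, the almost split sequences ending at these modules are the same over both algebras.

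Hence $\Sigma_2$ is a presection, convex in $\Gamma(\operatorname{mod}B)$, with $2m+1=|B|$ points. It is thus a local slice, and the arbitrary algebra $A$ lies outside its support. Since $\tau^{-2}(k\Delta)$ is a faithful $k\Delta$-module, $\Sigma_2$ is faithful over $R$. So $B/\operatorname{Ann}_B\Sigma_2=R$, which has loops and is not tilted.

## 4. 2-Calabi-Yau tilted algebras

It remains to explain why, for cluster-tilted algebras, local slices are sincere and the bimodule is $\operatorname{Ext}^2_C(DC,C)$. Both facts follow from the Calabi-Yau property alone.

Let $\mathcal C$ be a Hom-finite Krull-Schmidt triangulated $k$-category with a bifunctorial isomorphism $\operatorname{Hom}(X,Y[2])\cong D\operatorname{Hom}(Y,X)$. Let $T$ be a basic cluster-tilting object, meaning that $\operatorname{Hom}(T,X[1])=0$ if and only if $X\in\operatorname{add}T$. The algebra $B=\operatorname{End}_{\mathcal C}T$, assumed connected as always, is called *2-Calabi-Yau tilted*. Examples are the cluster-tilted algebras [BMRRT] and the finite dimensional Jacobian algebras [Am].

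Write $G=\operatorname{Hom}(T,-)$. We use the following facts from [KR1, §§2–3] and [KZ, §4].

- Every object $Z$ lies in a triangle $T^0\to T^1\to Z\to T^0[1]$ with $T^i\in\operatorname{add}T$.
- The functor $G$ induces an equivalence $\mathcal C/(\operatorname{add}T[1])\cong\operatorname{mod}B$.
- The category $\mathcal C$ has almost split triangles, with translation $[1]$. For an indecomposable $X\notin\operatorname{add}T[1]$, we have $G(X[\pm1])\cong\tau^{\pm1}GX$.

Between indecomposables outside $\operatorname{add}T[1]$, a morphism factoring through $\operatorname{add}T[1]$ lies in the square of the radical. So the arrows between such objects are the same in the Auslander-Reiten quivers of $\mathcal C$ and of $B$.

We fix a finite presection $\Sigma$ in $\Gamma(\operatorname{mod}B)$, and an object $U$ without summands in $\operatorname{add}T[1]$ such that $GU=M$.

### 4.1. Lifting a presection

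**Lemma 16.** *Let $X$ be an indecomposable summand of $U$. If $Y\to X$ is an arrow in the Auslander-Reiten quiver of $\mathcal C$, then $Y\in\operatorname{add}(U\oplus U[1])$. If $X\to Y$ is an arrow, then $Y\in\operatorname{add}(U\oplus U[-1])$.*

*Proof.* Let $Y\to X$ be an arrow. If $Y\notin\operatorname{add}T[1]$, apply (P2) to $GY\to GX$. Otherwise, $Y[-1]\in\operatorname{add}T$, and the arrow $X\to Y[-1]$ gives an arrow from $GX$ to the projective module $G(Y[-1])$. By (P1), this module lies in $\Sigma$, so $Y\in\operatorname{add}U[1]$.

The second statement follows from the first, because an arrow $X\to Y$ gives an arrow $Y[1]\to X$. ∎

**Lemma 17.** *Let $N$ be indecomposable in $\mathcal C$.*

(a) *If $\operatorname{Hom}(N,U)\ne0$, there is a triangle $N\xrightarrow{g}U^0\to U^1\to N[1]$ with $U^i\in\operatorname{add}U$ and $g$ a left $\operatorname{add}U$-approximation.*

(b) *If $\operatorname{Hom}(U,N)\ne0$, there is a triangle $U_1\to U_0\to N\to U_1[1]$ with $U_i\in\operatorname{add}U$.*

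*Proof.* We prove (a), the proof of (b) being dual. Complete a left approximation $g$ to a triangle
$$N\xrightarrow{g}U^0\xrightarrow{p}L\xrightarrow{h}N[1].$$
Since $\operatorname{Hom}(g,U)$ is surjective, the Calabi-Yau property shows that $\operatorname{Hom}(U[-1],g[1])$ is injective. Hence every morphism $U[-1]\to L$ is killed by $h$, and so factors through $p$.

Write $L=L'\oplus U^1$, where $U^1\in\operatorname{add}U$ and $L'$ has no summand in $\operatorname{add}U$. Let $\iota:L'\to L$ and $\pi:L\to L'$ be the canonical morphisms. By Lemma 16, the dual of the proof of Lemma 2(a) applies in $\mathcal C$. It gives $\pi p=uv$, with $v:U^0\to Z$ radical and $Z\in\operatorname{add}U[-1]$. By the first paragraph, $\iota u=pw$ for some $w$. Therefore $\pi p=\pi p(wv)$ with $wv$ nilpotent, so $\pi p=0$.

It follows that $\pi$ factors through $h$, so $h\iota:L'\to N[1]$ is a section. If $L'\neq0$, it is an isomorphism, and $g[1]h=0$ forces $g=0$. This contradicts $\operatorname{Hom}(N,U)\ne0$. Hence $L=U^1$. ∎

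**Proposition 18.** *Every finite presection over a 2-Calabi-Yau tilted algebra is sincere.*

*Proof.* Write $T=T'\oplus T''$, where $T'$ is the sum of the indecomposable summands $T_i$ with $\operatorname{Hom}(T_i,U)\ne0$. By Lemma 2(b), the composition factors of $\tau^{\pm1}M$ occur in $M$. Therefore
$$\operatorname{Hom}(T'',U[j])=0\qquad\text{for }j=-1,0,1.$$

Let $T_i$ be an indecomposable summand of $T'$. Lemma 17(a), applied to $T_i$, gives $\operatorname{Hom}(T'',T_i)=0$. Since $\operatorname{Hom}(U,T_i[2])\cong D\operatorname{Hom}(T_i,U)\ne0$, Lemma 17(b) applies to $T_i[2]$. It gives $\operatorname{Hom}(T'',T_i[2])=0$, that is, $\operatorname{Hom}(T_i,T'')=0$. As $B$ is connected and $T'\ne0$, we conclude that $T''=0$. ∎

### 4.2. Identifying the bimodule

**Proposition 19.** *Suppose that $\Sigma$ is a local slice, and set $E=\operatorname{Ann}_B\Sigma$ and $C=B/E$. Then $E\cong\operatorname{Ext}^2_C(DC,C)$ as $C$-$C$-bimodules.*

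*Proof.* By Proposition 18, the conditions of Theorems 5 and 12 hold. We first construct isomorphisms of right $C$-modules
$$\theta_X:G(X[-1])\to\operatorname{Ext}^1_C(DC,GX),$$
natural in $X\in\operatorname{add}U$.

Choose a triangle $X[-2]\to T^0\to T^1\to X[-1]$ with $T^i\in\operatorname{add}T$, and set $P^i=GT^i$. The Calabi-Yau property identifies $G(T^i[2])$ with $D\operatorname{Hom}_B(P^i,B)$. Applying $G$ to the triangle and to its shift by $[2]$ gives exact sequences
$$P^0\to P^1\to G(X[-1])\to0,$$
$$0\to GX\to D\operatorname{Hom}_B(P^0,B)\to D\operatorname{Hom}_B(P^1,B).$$
Apply $\operatorname{Hom}_B(C,-)$ to the second sequence. We obtain an exact sequence $0\to GX\to J^0\to J^1$, where the $J^i=D\operatorname{Hom}_B(P^i,C)$ are injective $C$-modules.

By the first sequence, the cokernel of $J^0\to J^1$ is $D\operatorname{Hom}_B(G(X[-1]),C)$. It vanishes by Theorem 5(e), because $G(X[-1])\in\operatorname{add}\tau^{-1}M$ and $C\in\operatorname{Sub}M$. So we have an injective resolution of $GX$ in $\operatorname{mod}C$. Since $\operatorname{Hom}_C(DC,J^i)\cong P^i\otimes_BC$, it yields
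$$\operatorname{Ext}^1_C(DC,GX)\cong G(X[-1])\otimes_BC\cong G(X[-1]),$$
where the last step uses that $\tau^{-1}M$ is a $C$-module. This defines $\theta_X$.

A morphism $f:X\to X'$ in $\operatorname{add}U$ extends to a morphism of the chosen triangles, because $\operatorname{Hom}(T,T[1])=0$. The induced maps on the $P^i$ lift $G(f[-1])$, and those on the $J^i$ extend $Gf$. Hence $\theta$ is natural.

Next, since $\Sigma$ is sincere, Lemma 17(a) applies to every indecomposable summand of $T$. This gives a triangle
$$T\xrightarrow{g}U^0\to U^1\to T[1]$$
with $U^i\in\operatorname{add}U$ and $g$ a left $\operatorname{add}U$-approximation. For $b\in B$, we have $gb=0$ if and only if $fb=0$ for all $f\in\operatorname{Hom}(T,U)=M$. Thus $\operatorname{Ker}Gg=E$, and the triangle gives exact sequences
$$G(U^0[-1])\to G(U^1[-1])\to E\to0,\tag{2}$$
$$0\to C\to GU^0\to GU^1\to0.\tag{3}$$
Since $\operatorname{id}_CM\le1$, the sequence (3) induces an exact sequence
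$$\operatorname{Ext}^1_C(DC,GU^0)\to\operatorname{Ext}^1_C(DC,GU^1)\to\operatorname{Ext}^2_C(DC,C)\to0.\tag{4}$$
Comparing (2) and (4) by means of $\theta$, we get an isomorphism of right modules $E\cong\operatorname{Ext}^2_C(DC,C)$.

Finally, every $b\in B$ extends to an endomorphism $(b,b^0,b^1)$ of the triangle, because $g$ is an approximation. This endomorphism induces left multiplication by $b$ on $E$ in (2) and on $C$ in (3), and therefore on $\operatorname{Ext}^2_C(DC,C)$ in (4). By naturality of $\theta$, our isomorphism is also left linear. ∎

### 4.3. Recognising cluster-tilted algebras

We can now prove Theorem C.

**Theorem 20.** *Let $B$ be 2-Calabi-Yau tilted. Up to isomorphism, the tilted algebras with relation-extension $B$ are exactly the quotients $B/\operatorname{Ann}_B\Sigma$, where $\Sigma$ is a local slice in $\operatorname{mod}B$. In particular, $B$ is cluster-tilted if and only if it has a local slice.*

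*Proof.* Let $C$ be tilted with relation-extension $B$. By Lemma 8 and Proposition 9, any complete slice of $C$ is a local slice $\Sigma$ in $\operatorname{mod}B$ with $B/\operatorname{Ann}_B\Sigma\cong C$.

Conversely, let $\Sigma$ be a local slice and set $C=B/\operatorname{Ann}_B\Sigma$. By Proposition 18, $\Sigma$ is sincere. By Theorem 12, $C$ is tilted and $B\cong C\ltimes\operatorname{Ann}_B\Sigma$. By Proposition 19, this is the relation-extension of $C$.

The last statement follows because the cluster-tilted algebras are exactly the relation-extensions of tilted algebras [ABS1]. ∎

The last statement may be compared with the recognition theorem of Keller and Reiten [KR2]. That theorem identifies $\mathcal C$ with a cluster category when $\mathcal C$ is algebraic and has a cluster-tilting object with acyclic quiver. Our conclusion concerns only $B$, but its hypothesis is a combinatorial condition on $\Gamma(\operatorname{mod}B)$, and $\mathcal C$ need not be algebraic.

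## References

[AIR] T. Adachi, O. Iyama, I. Reiten, τ-tilting theory, Compos. Math. 150 (2014), 415–452.

[Am] C. Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, Ann. Inst. Fourier 59 (2009), 2525–2590.

[ABS1] I. Assem, T. Brüstle, R. Schiffler, Cluster-tilted algebras as trivial extensions, Bull. Lond. Math. Soc. 40 (2008), 151–162.

[ABS2] I. Assem, T. Brüstle, R. Schiffler, Cluster-tilted algebras and slices, J. Algebra 319 (2008), arXiv:0707.0038.

[ABS3] I. Assem, T. Brüstle, R. Schiffler, Cluster-tilted algebras without clusters, J. Algebra 324 (2010), arXiv:0912.0298.

[ABDLS] I. Assem, J. C. Bustamante, J. Dionne, P. Le Meur, D. Smith, Representation theory of partial relation extensions, arXiv:1604.01269.

[APT] I. Assem, M. I. Platzeck, S. Trepode, On the representation dimension of tilted and laura algebras, J. Algebra 296 (2006), 426–439.

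[ASS] I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras 1*, Cambridge Univ. Press, 2006.

[ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge Univ. Press, 1995.

[BOW] M. A. Bertani-Økland, S. Oppermann, A. Wrålsen, Constructing tilted algebras from cluster-tilted algebras, J. Algebra 323 (2010), arXiv:0902.1667.

[BMRRT] A. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006), 572–618.

[BMR] A. Buan, R. Marsh, I. Reiten, Cluster-tilted algebras, Trans. Amer. Math. Soc. 359 (2007), 323–332.

[CE] H. Cartan, S. Eilenberg, *Homological Algebra*, Princeton Univ. Press, 1956.

[CLZZ] X.-W. Chen, Z.-W. Li, X. Zhang, Z. Zhao, Comparing classical tilting modules and τ-tilting modules, arXiv:2501.02466.

[H] D. Happel, Hochschild cohomology of finite-dimensional algebras, in Lecture Notes in Math. 1404, Springer, 1989, 108–126.

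[KR1] B. Keller, I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi-Yau, Adv. Math. 211 (2007), 123–151.

[KR2] B. Keller, I. Reiten, Acyclic Calabi-Yau categories, Compos. Math. 144 (2008), 1332–1348.

[KZ] S. Koenig, B. Zhu, From triangulated categories to abelian categories: cluster tilting in a general framework, Math. Z. 258 (2008), 143–160.

[L] S. Liu, Another characterization of tilted algebras, Arch. Math. 104 (2015), arXiv:1409.2054.

[R] C. M. Ringel, *Tame Algebras and Integral Quadratic Forms*, Lecture Notes in Math. 1099, Springer, 1984.

[T] H. Treffinger, τ-tilting theory and τ-slices, J. Algebra 481 (2017), arXiv:1607.02473.
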